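\documentclass[a4paper,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Threshold and order of the vortex-core transition in a Bose-Fermi superfluid mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work has shown that, above a critical atom number, a Bose-Einstein condensate localizes in a vortex of a Fermi superfluid and empties its core. We prove that this transition occurs in the coupled Bogoliubov-de Gennes and Gross-Pitaevskii theory in the limit of weak Bose-Fermi repulsion. For thin and for thick slabs, we obtain the critical number in closed form at every pairing strength and Bose-Bose interaction. In a thin slab, the condensate jumps into a Townes soliton of definite size, and an empty core opens at the same point with exponent $1/4$. In a thick slab, the transition splits: the condensate localizes continuously, and the core empties only at a larger atom number, or never. The threshold formula has no adjustable parameter and gives a critical number ratio of $1.9$ where the published numerical value is $2.0$.
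\end{abstract}

\maketitle

\section{Introduction}

Cold atoms allow a Bose and a Fermi superfluid to coexist in one trap~\cite{Barbut}, and vortices have been observed in such mixtures~\cite{Yao}. A vortex in a pure Fermi superfluid has only a shallow density dip in the Bardeen-Cooper-Schrieffer (BCS) regime~\cite{Sensarma}. A Bose-Einstein condensate (BEC) can change this core completely, which matters for imaging and for the structure of vortex lattices~\cite{Jiang}.

Pan, Zhang, Yi, and Guo~\cite{Pan} solved the coupled Bogoliubov-de Gennes (BdG) and Gross-Pitaevskii (GP) equations for one vortex numerically. They found a critical ratio $\gamma_n=N_B/N_F$ of boson to fermion number, at which the BEC localizes and the fermions leave the core. Related numerical studies treat self-localized bosons without a vortex~\cite{Targonska} and dark-bright solitons~\cite{Tylutki}. For two Bose gases, filled vortices are well studied~\cite{Richaud}, and Bakkali-Hassani \emph{et al.}~\cite{BH1,BH2} showed that a minority component in a planar bath localizes continuously at the critical number of the Townes soliton~\cite{Chiao}. A threshold is also known for saturable optical media~\cite{Lin}. For the fermionic vortex, we know of no formula for the critical point and no determination of the order of the transition. It has also remained open whether localization and complete depletion must coincide.

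Here we settle these questions for weak Bose-Fermi repulsion, where the BEC is wide compared with the fermion spacing. We first prove that the vortex ground state of the BdG-GP theory is governed by a functional of the condensate alone. Earlier rigorous reductions of BCS theory concern weak fields near the critical temperature~\cite{FHSS} or dilute pairs~\cite{HS}, whereas the potential here is strong enough to empty the Fermi sea. We then prove that the fermion density is a convex function of the chemical potential throughout the BCS-BEC crossover. This makes the Townes criterion, which we take from Refs.~\cite{BH1,BH2}, the exact global threshold. The single transition of Ref.~\cite{Pan} turns out to be a property of planar fermions, and it splits when they move in three dimensions.

Section~\ref{sec:model} defines the model and derives the reduced functional. Section~\ref{sec:transition} locates the transition, and Sec.~\ref{sec:density} determines its order, the core depletion, and the in-gap spectrum. The required properties of the equation of state are proved in Sec.~\ref{sec:crossover}. Section~\ref{sec:summary} states the conclusions and their limits.

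\section{Formalism}
\label{sec:model}

We use the model of Ref.~\cite{Pan}. The atoms fill a cylinder with coordinates $(\rho,\theta,z)$, a hard wall at $\rho=R$, and period $L_z$ along $z$. The contact couplings are $g_F=-g<0$, $g_{BF}>0$, and $g_B$. Let $K=-\hbar^2\nabla^2/2m_F$, and regularize the pairing interaction with the projector $P$ onto $K\le E_c$. A mean-field state of the fermions is a matrix of operators on the range of $P$,
\begin{equation}
\Gamma=\begin{pmatrix}\hat\gamma&\hat\alpha\\ \hat\alpha^\dagger&1-\hat\gamma^T\end{pmatrix},\quad 0\le\Gamma\le1,\quad \hat\alpha^T=\hat\alpha .
\end{equation}
Its density is $n_F=2\hat\gamma(\br,\br)$ and its order parameter is $\Delta=-g\hat\alpha(\br,\br)$. With $V=g_{BF}\varphi^2$ and $h=P(K-\mu+V)P$, the energy is
\begin{align}
E_{\rm tot}&=\mathcal F+\int d^3r\Big[\frac{\hbar^2|\nabla\varphi|^2}{2m_B}+\frac{g_B}{2}\varphi^4\Big],\label{eq:E}\\
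\mathcal F&=2\Tr h\hat\gamma-\int d^3r\,|\Delta|^2/g .
\end{align}
The condensate $\varphi(\rho)\ge0$ holds $N_B$ atoms. We fix the fermion chemical potential $\mu$, so the surrounding cloud acts as a reservoir.

A state has winding number $q$ if $\Gamma$ commutes with translations along $z$ and with $-i\partial_\theta+q\sigma_z/2$. Then $\Delta=\Delta(\rho)e^{-iq\theta}$. A \emph{vortex ground state} is a minimizer of Eq.~(\ref{eq:E}) in this class; Ref.~\cite{Pan} has $q=1$. It solves the GP equation together with the BdG equation for
\begin{equation}
H=\begin{pmatrix}h&\hat\Delta\\ \hat\Delta^\dagger&-h\end{pmatrix},\qquad\hat\Delta=P\Delta P .
\end{equation}
We write $\Omega[V]$ for the minimum of $\mathcal F$ in this class at given $V$.

The uniform Fermi superfluid has pressure
\begin{equation}
p(\mu)=\max_{w\ge0}\Big\{\int_0^{E_c}\!d\epsilon\,D(\epsilon)\big[\sqrt{\xi^2+w}-\xi\big]-\frac wg\Big\}.
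\label{eq:p}
\end{equation}
Here $\xi=\epsilon-\mu$, and each subband below $\epsilon$ contributes $D_0=m_F/2\pi\hbar^2L_z$ to $D(\epsilon)$. The bracket is strictly concave in $w$, so its maximizer $w=\Delta_0(\mu)^2$ is unique. Hence $p$ is continuously differentiable, with $\partial_\mu p=n(\mu)$ and $\partial_gp=\Delta_0^2/g^2$.

Let $n_0=n(\mu)>0$, $\chi=n'(\mu)>0$, and $\mu_*=n_0/\chi$. We define
\begin{equation}
\ell=\frac{\hbar}{\sqrt{2m_Bg_{BF}n_0}},\qquad V=\mu_*u(\bx)^2,
\end{equation}
where $\bx$ is the transverse position in units of $\ell$. The remaining parameters are
\begin{equation}
M=\int d^2x\,u^2=\frac{2m_B\chi g_{BF}^2N_B}{\hbar^2L_z},\quad
\beta=\frac{g_B}{\chi g_{BF}^2}.
\end{equation}
The weak-repulsion limit is $g_{BF}\to0$, that is $\ell\to\infty$, at fixed $M$, $\beta$, $R/\ell$, and fermionic parameters. The pairing need not be weak.

We will use the sharp Gagliardo-Nirenberg inequality~\cite{Weinstein},
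\begin{equation}
\int u^4\le\frac{2}{M_T}\int u^2\int|\nabla u|^2 .
\label{eq:GN}
\end{equation}
Its radial optimizers are the multiples and dilations of the Townes profile $Q$, the unique positive radial decaying solution of $-\nabla^2Q+Q=Q^3$ in the plane~\cite{Kwong}. One has $\int Q^2=\int|\nabla Q|^2=\frac12\int Q^4=M_T\approx11.70$ and $Q_0\equiv Q(0)\approx2.206$. For $\beta<0$ we always assume $M<M_T/|\beta|$, since above this value the BEC collapses by itself.

\emph{Result 1.} For every $q$, $g$, $L_z$, and $E_c$, the profiles $u$ of vortex ground states converge in $L^4$ as $\ell\to\infty$, along subsequences, to radial minimizers of
\begin{equation}
\cE[u]=\int d^2x\,\big[|\nabla u|^2-G(u^2)\big]
\label{eq:red}
\end{equation}
on the disk $x<R/\ell$ at fixed $M$. Here $G(0)=0$ and
\begin{equation}
G'(s)\equiv f(s)=1-\nu(s)-\beta s,\quad \nu(s)=\frac{n(\mu-\mu_*s)}{n_0}.
\end{equation}
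Moreover, with $\mu(\bx)=\mu-\mu_*u(\bx)^2$,
\begin{equation}
n_F\to n_0\,\nu(u^2),\qquad|\Delta|^2\to\Delta_0(\mu(\bx))^2
\label{eq:dens}
\end{equation}
after averaging over any fixed disk or annulus in $\bx$ centered on the axis.

The difficulty is that the self-consistent $\Delta$ is not known to vary slowly, and near the vortex line it does not. The proof has four steps and assumes no smoothness of $\Delta$.

\emph{Step 1: a semiclassical rule.} Let $O$ be built from $PKP$ and finitely many operators $P\zeta_j(\bx)P$, with fixed bounded functions $\zeta_j$. Sums, products, $2\times2$ blocks, and continuous functions of Hermitian operators are allowed. Let $O_{\rm cl}(\bx,\epsilon)$ be the same expression in the numbers $\epsilon$ and $\zeta_j(\bx)$. Then
\begin{equation}
\int d^3r\,\Big|O(\br,\br)-\int_0^{E_c}\!d\epsilon\,D\,O_{\rm cl}\Big|=o(\ell^2).
\label{eq:weyl}
\end{equation}
This is a limit theorem of Szeg\H{o} type~\cite{LS}, and we include the short argument.

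The kernel of $e^{-\tau K}$ lies between zero and the free heat kernel $k_\tau(\br-\br')$, and approaches the latter far from the wall~\cite{Simon}. Thus $\Phi(\epsilon)=e^{-\tau\epsilon}$ has two properties. First, $\Phi(K)(\br,\br)$ differs from $\int_0^\infty D\Phi$ by $o(\ell^2)$ in $L^1$. Second, in the Hilbert-Schmidt norm,
\begin{equation*}
\|[\zeta,\Phi(K)]\|_2^2\le\iint|\zeta(\bx)-\zeta(\bx')|^2k_\tau(\br-\br')^2=o(\ell^2),
\end{equation*}
by continuity of translations in $L^2$. The first property gives Weyl's law for the eigenvalues of $K$. Approximation by sums of exponentials then extends both properties to $\Phi=\epsilon^j\Theta(E_c-\epsilon)$, where $\Theta$ is the step function.

If $O$ is a polynomial, move every $\zeta_j$ to the left. Since $\Tr P=O(\ell^2)$, each commutator costs $o(\ell^2)$ in trace norm, and the trace norm bounds the $L^1$ norm of the diagonal. This proves Eq.~(\ref{eq:weyl}) for polynomials. All the operators are bounded uniformly in $\ell$, so uniform polynomial approximation gives the general case.

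The heat kernel also gives $P(\br,\br)\le e^{\tau E_c}k_\tau(0)$. Hence $n_F$ and $|\Delta|$ are bounded uniformly in $\ell$ and in the state.

\emph{Step 2: upper bound.} Steps 2 and 3 show that, for fixed bounded radial $V(\bx)$,
\begin{equation}
\Omega[V]=-\int d^3r\,p(\mu-V)+o(\ell^2).
\label{eq:lda}
\end{equation}
Completing the square shows that $\mathcal F$ is the minimum of $\Tr H\Gamma+\Tr h+\int|\Delta|^2/g$ over arbitrary fields $\Delta$. The minimum is reached at the order parameter of $\Gamma$. Minimizing over $\Gamma$ instead gives $\Gamma=\Theta(-H)$, with $\Theta(0)=1/2$, and the value
\begin{equation}
\mathcal K[\Delta]=\Tr h-\tfrac12\Tr|H|+\int d^3r\,|\Delta|^2/g .
\end{equation}
The trial field $\Delta_0(\mu-V)e^{-iq\theta}$ produces a state of winding number $q$, so $\Omega\le\mathcal K$ for this field. The eigenvalues of $H_{\rm cl}$ do not depend on the phase of $\Delta$. Equation~(\ref{eq:weyl}) therefore gives the upper bound in Eq.~(\ref{eq:lda}).

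\emph{Step 3: lower bound.} Every state satisfies $\mathcal F\ge\mathcal K[\Delta]$ with its own $\Delta$. We bound $\mathcal K$ by a position-dependent version of a concavity argument known from lattice models~\cite{KL,BLS}. Fix $\delta>0$ and put
\begin{equation}
w=\Delta_0(\mu-V)^2+\delta^2,\qquad Y=\sqrt{h^2+PwP},
\end{equation}
and $X={\rm diag}(Y,Y)$. Then
\begin{align}
\mathcal R&\equiv\Tr\big[(|H|-X)X^{-1}(|H|-X)\big]\nonumber\\
&=\Tr\big[X+X^{-1}H^2-2|H|\big]\ge0 .
\end{align}
Only the diagonal blocks of $H^2$ contribute. They are $h^2+\hat\Delta\hat\Delta^\dagger$ and $h^2+\hat\Delta^\dagger\hat\Delta$, and each is at most $Y^2+P(|\Delta|^2-w)P$. It follows that
\begin{align}
\mathcal K[\Delta]\ge{}&\Tr(h-Y)+\frac12\int d^3r\,w\,Y^{-1}(\br,\br)+\frac{\mathcal R}{4}\nonumber\\
&+\int d^3r\,|\Delta|^2\Big[\frac1g-\frac12Y^{-1}(\br,\br)\Big].
\label{eq:lower}
\end{align}
The operator $Y$ does not contain the unknown $\Delta$, so Eq.~(\ref{eq:weyl}) applies to it. It replaces $\frac12Y^{-1}(\br,\br)$ by $I=\frac12\int d\epsilon\,D\,[(\xi+V)^2+w]^{-1/2}$.

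Since $w$ exceeds the maximizer in Eq.~(\ref{eq:p}), we have $I\le1/g$. As $|\Delta|$ is bounded, the second line of Eq.~(\ref{eq:lower}) is at least $-o(\ell^2)$. Finally let $\delta\to0$. Then $wI\to\Delta_0^2/g$, by the gap equation where $\Delta_0>0$ and by $I\le1/g$ elsewhere. The first two terms thus tend to $-\int p(\mu-V)$, which proves Eq.~(\ref{eq:lda}).

\emph{Step 4: convergence of the states.} Because $n_F$ is bounded, $\Omega[V]/\ell^2$ is Lipschitz in the $L^1$ norm of $V(\bx)$, uniformly in $\ell$. Equation~(\ref{eq:lda}) therefore also holds for potentials that merely converge in $L^1$. In scaled variables it gives
\begin{equation}
\frac{E_{\rm tot}-\Omega[0]}{n_0\mu_*\ell^2L_z}=M+\cE[u]+o(1).
\end{equation}
For ground states, $\Omega[V]\ge\Omega[0]$ and Eq.~(\ref{eq:GN}) bound $\int|\nabla u|^2$. A subsequence then converges weakly in $H^1$ and strongly in $L^4$. The gradient term is lower semicontinuous, so the limit minimizes $\cE$. It is bounded, by elliptic regularity.

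For a bounded radial $\zeta(\bx)$, the variational principle gives $\Omega[V+\tau\zeta]\le\Omega[V]+\tau\int\zeta n_F$. Insert Eq.~(\ref{eq:lda}), let $\ell\to\infty$, and then let $\tau\to0$ from both sides. This yields the first limit in Eq.~(\ref{eq:dens}). Steps 2 and 3 are unchanged for a position-dependent coupling $g+\tau\zeta$, and the same argument yields the second limit. This proves Result 1.

\section{Localization transition in the vortex core}
\label{sec:transition}

We consider two geometries. In a \emph{thin slab}, only the subband $k_z=0$ lies below the cutoff. For a \emph{thick slab}, we let $L_z\to\infty$ and then $E_c\to\infty$ at fixed scattering length $a_F$, after $\ell\to\infty$. This describes $k_F^{-1}\ll L_z\ll\ell$, with $k_F^3=3\pi^2n_0$, and $p$ becomes the usual three-dimensional mean-field pressure. In both cases we finally let $R/\ell\to\infty$.

The constants $n_0$ and $\chi$ enter Result 1 only as units, so we take them from the limiting equation of state. Convergence of the convex functions $p$ implies uniform convergence of the monotone functions $\nu$. The minimizers of Result 1 therefore form a radial minimizing sequence for $\cE$ on the whole plane. We denote its infimum by $\cE_0(M)$.

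Section~\ref{sec:crossover} proves the following facts. The density $n(\mu)$ vanishes below a vacuum threshold $\mu_v$, so $\nu(s)=0$ exactly when $s\ge s_d\equiv(\mu-\mu_v)/\mu_*$. In the thin slab,
\begin{equation}
\nu(s)=(1-s)_+,\qquad s_d=1,
\label{eq:thin}
\end{equation}
where the subscript denotes the positive part. In the thick slab $\nu$ is convex, and
\begin{equation}
\nu(s)>1-s\ \ (s>0),\qquad c\equiv\tfrac12\nu''(0)>0 .
\label{eq:thick}
\end{equation}

\emph{Result 2.} In both geometries, and for every pairing strength, the BEC localizes when $g_B<\chi g_{BF}^2$ and $N_B$ exceeds
\begin{equation}
N_B^c=\frac{M_T\,\hbar^2L_z}{2m_B\,(\chi g_{BF}^2-g_B)} .
\label{eq:Nc}
\end{equation}
Localization means that the profiles converge, along subsequences, to a minimizer on the plane that contains all the bosons. If $N_B<N_B^c$ or $g_B\ge\chi g_{BF}^2$, the BEC spreads out and $\int u^4\to0$.

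To prove this, put $b=1-\beta$, so that Eq.~(\ref{eq:Nc}) reads $M_c=M_T/b$. The bound $\nu\ge1-s$ gives $G(s)\le bs^2/2$. By Eq.~(\ref{eq:GN}),
\begin{equation}
\cE[u]\ge\Big(1-\frac{b_+M}{M_T}\Big)\int|\nabla u|^2 .
\label{eq:coer}
\end{equation}
On the other hand, the trial function
\begin{equation}
u_\lambda=\sqrt{M/M_T}\,\lambda Q(\lambda\bx)
\label{eq:trial}
\end{equation}
has energy $M\lambda^2(1-bM/M_T)+O(\lambda^4)$ for small $\lambda$. If $bM<M_T$, it follows that $\cE_0=0$ and that every minimizing sequence has $\int|\nabla u|^2\to0$. Equation~(\ref{eq:GN}) then gives $\int u^4\to0$.

If $bM>M_T$, the trial function shows that $\cE_0<0$. The bound $G\le s-\beta s^2/2$ and Eq.~(\ref{eq:GN}) keep a minimizing sequence bounded in $H^1$. A bounded radial sequence has a subsequence that converges in $L^4$~\cite{Strauss}. Since $|f(s)|\le(1+|\beta|)s$, its limit satisfies $\cE[u]\le\cE_0<0$ and $\int u^2\le M$. If $\int u^2$ were smaller than $M$, stretching $u$ until $\int u^2=M$ would preserve $\int|\nabla u|^2$ and increase $\int G>0$. The energy would fall below $\cE_0$, which is impossible. This proves Result 2.

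The winding number does not appear in Eq.~(\ref{eq:Nc}). To leading order, the transition is thus the self-trapping of the BEC by the fermion-mediated attraction $-\chi g_{BF}^2$, and it does not rely on the density dip of the vortex.

We can compare with the numerics of Ref.~\cite{Pan} at $k_Fa_F=-1$. There $k_FR=50$, $k_FL_z=5$, $m_B=10m_F$, and $k_Fa_{BF}=0.0195$. Only the lowest subband lies below the Fermi level, so we use the thin-slab value $\chi=m_F/\pi\hbar^2L_z$. We take $N_F=\pi R^2L_zk_F^3/3\pi^2$ and $g_{BF}=2\pi\hbar^2a_{BF}(m_B^{-1}+m_F^{-1})$. Equation~(\ref{eq:Nc}) becomes
\begin{equation}
\gamma_n^c=\frac{1.91}{1-a_B/(3.8\,a_0)},
\end{equation}
where $a_B$ is the boson scattering length and $a_0$ the Bohr radius. The reported value at $a_B=0$ is $2.0$. At $a_B=-10a_0$ we find $0.52$, near the middle of the range $0.35$--$0.75$ in which Ref.~\cite{Pan} displays the transition. The condition $a_B<3.8a_0$ accounts for the very narrow window found there for repulsive bosons. The comparison is only indicative, because $k_F\ell\approx3.3$ is moderate and pairing mixes in higher subbands.

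\section{Core depletion and quasiparticle spectrum}
\label{sec:density}

Rearrangement~\cite{BZ} shows that every minimizer for $M>M_c$ is positive and strictly decreasing in $x$. It obeys
\begin{equation}
-\nabla^2u+\omega u=f(u^2)u,
\label{eq:EL}
\end{equation}
where the boson chemical potential is $g_{BF}n_0(1-\omega)$. Write $T=\int|\nabla u|^2$. Stationarity under dilations, and multiplication of Eq.~(\ref{eq:EL}) by $u$, give
\begin{equation}
\omega M=\int G(u^2),\qquad T=\int\big[u^2f(u^2)-G(u^2)\big].
\label{eq:virial}
\end{equation}
Since $u$ is largest at the origin, we also have
\begin{equation}
f(u(0)^2)\ge\omega>-\cE_0/M>0 .
\label{eq:center}
\end{equation}

We call the core \emph{empty} if $u(0)^2>s_d$, and define its radius $\rho_d=x_d\ell$ by $u(x_d)^2=s_d$. By Eq.~(\ref{eq:dens}), the averages of $n_F$ and $|\Delta|^2$ over $\rho<\rho_d$ then tend to zero. If $u(0)^2<s_d$, the averaged fermion density is positive everywhere. Let $\eta=M/M_c-1$.

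\emph{Result 3.} In a thin slab the transition is of first order, and the core is empty for every $\eta>0$. As $\eta\to0^+$,
\begin{align}
u(\bx)&\to Q\big(\sqrt b\,\bx/Q_0\big)/Q_0,\label{eq:jump}\\
\rho_d&\simeq\ell\left[\frac{4(M-M_c)}{\pi(Q_0^2-1)}\right]^{1/4}.\label{eq:radius}
\end{align}
In a thick slab the transition is continuous, with
\begin{equation}
1-\nu(u(0)^2)\simeq u(0)^2\simeq\frac{3bM_TQ_0^2}{2c\int Q^6}\,\eta .
\label{eq:linear}
\end{equation}
A thick slab therefore has a range of $N_B$ in which the BEC is localized but the core is not empty.

To prove this, take minimizers with $\eta\to0^+$. They are bounded in $H^1$. By Eq.~(\ref{eq:EL}) and elliptic regularity, a subsequence converges in $L^4$ and locally in $C^2$. The limit has $\int u^2\le M_c$ and
\begin{equation*}
0\ge\cE[u]=\Big[T-\frac b2\int u^4\Big]+\int\Big[\frac b2u^4-G(u^2)\Big].
\end{equation*}
Both brackets are nonnegative, so both vanish. The limit is therefore either zero or a Townes profile $\lambda Q(\lambda\bx)/\sqrt b$ on which $G(u^2)=bu^4/2$ everywhere.

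Consider first the thin slab. If a minimizer had $u(0)\le1$, Eq.~(\ref{eq:EL}) would be purely cubic, and uniqueness of $Q$ would force $M=M_c$. Hence $u(0)>1$ for all $\eta>0$, and the limit has $u(0)\ge1$. The condition $G=bu^4/2$ requires $u(0)\le1$. This fixes $\lambda=\sqrt b/Q_0$ and proves Eq.~(\ref{eq:jump}). In particular, $\omega$ jumps from $0$ to $b/Q_0^2$.

For the radius, insert $G=[bs^2-(s-1)_+^2]/2$ in Eq.~(\ref{eq:virial}):
\begin{equation}
J\equiv\frac12\int(u^4-1)_+=\frac b2\int u^4-T .
\end{equation}
Equation~(\ref{eq:GN}) gives $J\le\eta T$, and Eqs.~(\ref{eq:virial}) and (\ref{eq:jump}) give $T\to M_T/Q_0^2$. Conversely, the trial function (\ref{eq:trial}) with $u_\lambda(0)=1$ gives $J\ge-\cE_0\ge\eta M_T/Q_0^2$. Thus $J\simeq-\cE_0\simeq\eta M_T/Q_0^2$, and the energy has a kink at $M_c$.

By convergence in $C^2$, we have $x_d\to0$ and $u^2-1\simeq\kappa(x_d^2-x^2)$ inside the core. Equation~(\ref{eq:EL}) at the origin gives $\kappa=b(1-Q_0^{-2})/2$. Hence $J\simeq\pi\kappa x_d^4/2$, and equating the two expressions for $J$ proves Eq.~(\ref{eq:radius}).

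In the thick slab, Eq.~(\ref{eq:thick}) gives $G<bs^2/2$ for all $s>0$. The limit must vanish, so $u(0)\to0$. To find the rate, set $\lambda^2=T/M$ and $v(\bx)=u(\bx/\lambda)/\lambda$. Then $\int v^2=\int|\nabla v|^2=M$, and $\cE_0<0$ implies $\int v^4>2M/b$. Every limit of $v$ thus saturates Eq.~(\ref{eq:GN}) and equals $Q/\sqrt b$. The convergence holds in $L^6$. It also holds at the origin, by elliptic regularity, because Eq.~(\ref{eq:virial}) gives $1\le\omega/\lambda^2\le1+\eta$.

Using $G=bs^2/2-cs^3/3+o(s^3)$ and Eq.~(\ref{eq:GN}), we obtain
\begin{equation}
\cE_0\ge-M\eta\lambda^2+\Big[\frac{c}{3b^3}\int Q^6+o(1)\Big]\lambda^4 .
\end{equation}
The trial function (\ref{eq:trial}) reaches the minimum of the right-hand side over $\lambda$, up to a factor $1+o(1)$. This forces $\lambda^2\simeq3b^2M_T\eta/(2c\int Q^6)$. Since $u(0)^2\simeq\lambda^2Q_0^2/b$, Eq.~(\ref{eq:linear}) follows, and Result 3 is proved.

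The thin-slab result explains why localization and depletion appeared together in Ref.~\cite{Pan}. It also fixes the size of the BEC at the transition. The function $Q^2$ falls to half its maximum at radius $0.64$, so Eq.~(\ref{eq:jump}) gives a half-width $0.64\,Q_0\ell/\sqrt b$. For the parameters above and $a_B=0$ this is $4.7/k_F$, compared with the reported value of about $5/k_F$.

In a thick slab, Bose-Bose repulsion can prevent complete depletion altogether. Define
\begin{equation}
\beta_d=\frac{2}{s_d^2}\int_0^{s_d}\nu\,ds=\frac{2p(\mu)}{\chi(\mu-\mu_v)^2}.
\end{equation}
Strict convexity of $\nu$ on $[0,s_d]$ gives $\beta_d<1/s_d<1$.

\emph{Result 4.} In a thick slab with sufficiently large $M$, the core is empty if $0\le\beta<\beta_d$, and it is not empty if $\beta_d<\beta<1$. If $1/s_d\le\beta<1$, it is not empty for any $M>M_c$.

The last statement follows from Eq.~(\ref{eq:center}), since then $f(s)=1-\beta s\le0$ for $s\ge s_d$. For the others, let $\bar f(s)=G(s)/s=\int_0^1f(\tau s)\,d\tau$. This function is concave, and $\bar f'(s_d)=(\beta_d-\beta)/2$. Clearly $-\cE_0/M\le\sup\bar f$. Flat-top trial functions, whose edge costs $O(\sqrt M)$, show that $-\cE_0/M\to\sup\bar f$ as $M\to\infty$. For $\beta\ne\beta_d$ this limit exceeds $\bar f(s_d)$.

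If $\beta<\beta_d$ and $u(0)^2\le s_d$, then $-\cE_0/M\le\bar f(s_d)$, which is false at large $M$. If $\beta>\beta_d$, then $f=\bar f+s\bar f'<\bar f(s_d)$ for $s\ge s_d$, and Eq.~(\ref{eq:center}) excludes $u(0)^2\ge s_d$ at large $M$. This proves Result 4.

At unitarity $p\propto\mu^{5/2}$, so $\beta_d=8/15$ and $1/s_d=2/3$. The two kinds of large core correspond to the full and partial phase separation known in bulk mixtures~\cite{Viverit,Tylutki}.

We now turn to the quasiparticle energies $E_n\ge0$ of the self-consistent vortex state.

\emph{Result 5.} In the limit of Result 1, every continuous $\Phi$ satisfies
\begin{equation}
\frac{1}{\ell^2L_z}\sum_n\Phi(E_n)\to\int d^2x\int_0^{E_c}\!d\epsilon\,D\,\Phi\big(E(\bx,\epsilon)\big),
\label{eq:spec}
\end{equation}
where $E(\bx,\epsilon)^2=[\epsilon-\mu(\bx)]^2+\Delta_0(\mu(\bx))^2$.

Indeed, by convergence in $L^4$, replacing $V$ by its limit changes $\mathcal F$ by $o(\ell^2)$ and changes $H$ by $o(\ell)$ in Hilbert-Schmidt norm. The ground state attains Eq.~(\ref{eq:lda}), so Eq.~(\ref{eq:lower}) forces $\mathcal R/\ell^2\to0$ as $\ell\to\infty$ and then $\delta\to0$. Now $\||H|-X\|_2^2\le\|X\|\mathcal R$. The summed squared differences of the ordered eigenvalues of two Hermitian matrices are bounded by their squared Hilbert-Schmidt distance~\cite{HW}. Hence $|H|$ and $X$ have the same limiting level distribution, and Eq.~(\ref{eq:weyl}) applied to $\Phi(Y)$ proves Eq.~(\ref{eq:spec}).

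For $E_c\to\infty$, the local gap $\min_\epsilon E$ increases with $\mu(\bx)$ above $\mu_v$ (Sec.~\ref{sec:crossover}). A localized BEC therefore pulls a number of levels of order $\ell^2$ below the bulk gap. There are only $O(\ell)$ angular-momentum sectors, so the number of in-gap branches grows at least in proportion to $\ell$. Reference~\cite{Pan} saw multiple branches only away from the BCS regime. They must also appear within it once the Bose-Fermi repulsion is weak enough. For an empty core, the lower edge of the distribution (\ref{eq:spec}) is $|\mu_v|$.

\section{Equation of state in the BCS-BEC crossover}
\label{sec:crossover}

It remains to establish Eqs.~(\ref{eq:thin}) and (\ref{eq:thick}). The thin slab has the constant density of states $D_0$, for which the solution is known~\cite{Randeria,Micnas}. Put $E_c-\mu=\Delta_0\sinh y_1$ and $\mu=\Delta_0\sinh y_2$. The gap equation gives $y_1+y_2=2/gD_0$, and the number equation becomes
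\begin{equation}
n=D_0\big[E_c-(E_c-2\mu)\tanh(1/gD_0)\big]
\end{equation}
for $0<n<2D_0E_c$. This is linear in $\mu$, which proves Eq.~(\ref{eq:thin}). As $E_c\to\infty$ at fixed binding energy $2|\mu_v|$, one has $\chi=2D_0$ and $\Delta_0^2=4|\mu_v|(\mu-\mu_v)$. The local gap then increases with $\mu$, and $N_B^c$ is independent of the pairing strength.

For the thick slab, $\mu_v=-\hbar^2/2m_Fa_F^2$ if $a_F>0$, and $\mu_v=0$ otherwise. The equation of state can be written with elliptic integrals~\cite{Marini}, but the inequalities we need follow more directly.

\emph{Result 6.} In three dimensions, $n''(\mu)>0$ for every $a_F$ and every $\mu>\mu_v$. At fixed density, $\chi$ is a nondecreasing function of $1/a_F$.

Let $w=\Delta_0^2>0$, $E=\sqrt{\xi^2+w}$, and $S=\mu^2+w$. With $D\propto\sqrt\epsilon$, define
\begin{equation}
A=\int_0^\infty\!\frac{D\,d\epsilon}{E^3},\quad B=\int_0^\infty\!\frac{D\,\xi\,d\epsilon}{E^3},\quad t=\frac BA .
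\end{equation}
Integration by parts gives $B=\int D'/E>0$. Also $\mu+t>0$, because it is a weighted mean of $\epsilon$. Differentiating the number and gap equations gives
\begin{align}
dn&=wA\,d\mu+\tfrac12B\,dw,\label{eq:dn}\\
-\frac{m_F}{2\pi\hbar^2}\,d(a_F^{-1})&=B\,d\mu-\tfrac12A\,dw .\label{eq:da}
\end{align}
At fixed $a_F$ we thus have $dw/d\mu=2t$ and $\chi=A(w+t^2)$. Both $w$ and $S$ increase with $\mu$. So does the local gap, which is $\sqrt w$ for $\mu\ge0$ and $\sqrt S$ for $\mu<0$.

Treat $\mu$ and $w$ as independent, and denote partial derivatives by subscripts. Differentiation under the integral and homogeneity give
\begin{gather*}
B_w=-\tfrac12A_\mu,\qquad B_\mu=2A+2wA_w,\\
\mu A_\mu+2wA_w=-\tfrac32A,\qquad\mu B_\mu+2wB_w=-\tfrac12B .
\end{gather*}
These relations yield $\sigma\equiv A_\mu/A=(\mu+t)/2S$, and then
\begin{align*}
\chi_\mu&=A\big[t+\sigma(w-t^2-2t\mu)\big],\\
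2w\chi_w&=A\big[\tfrac12(w+3t^2)-\sigma(\mu w-\mu t^2+2tw)\big].
\end{align*}
Combining them along curves of fixed $a_F$ and of fixed $n$, we find
\begin{align}
n''=\chi_\mu+2t\chi_w&=\frac{A\big[4t(w-t\mu)^2+\mu(w+t^2)^2\big]}{2Sw},\label{eq:convex}\\
\chi_\mu-\frac{2w}{t}\chi_w&=-\frac{A(w-t^2-2t\mu)^2}{2St}.\label{eq:mono}
\end{align}
Equation~(\ref{eq:mono}) is $d\chi/d\mu$ at fixed $n$. By Eqs.~(\ref{eq:dn}) and (\ref{eq:da}), $\mu$ decreases with $1/a_F$ at fixed $n$. This proves the second statement of Result 6.

Equation~(\ref{eq:convex}) proves the first statement for $\mu\ge0$. For $\mu<0$, choose units with $\mu=-1$ and put $y=\sqrt t>1$. Positivity of Eq.~(\ref{eq:convex}) is equivalent to
\begin{equation}
(2y-1)w>y^3(y-2),
\label{eq:need}
\end{equation}
which is immediate for $y\le2$. For $y>2$ we need an upper bound on $t$. The derivative relations give
\begin{equation}
4w(1+w)\,t_w=t(4-t)+w(2t+1),
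\label{eq:ric}
\end{equation}
and the integrals at $w=0$ give $t=4$.

Insert $\bar t=\sqrt{16+9w}$ in Eq.~(\ref{eq:ric}). The left side exceeds the right side by
\begin{equation*}
w\Big[\frac{9\bar t}{\bar t+4}-\frac{14}{\bar t}-1\Big]>0,
\end{equation*}
since the bracket increases with $\bar t$ and vanishes at $\bar t=4$. The difference $d=t-\bar t$ therefore obeys $4w(1+w)d_w<d\,(4-t-\bar t+2w)$. Wherever $d>0$ this implies $d_w<d/2$. Since $d=0$ at $w=0$, Gr\"onwall's inequality gives $d\le0$.

We conclude that $w\ge(y^4-16)/9$. For $y>2$, Eq.~(\ref{eq:need}) then follows from
\begin{multline*}
(2y-1)(y+2)(y^2+4)-9y^3\\
=2y^2(y^2-3y+3)+12y-8>0 .
\end{multline*}
This proves Result 6. Because $n$ is continuous and vanishes below $\mu_v$, it is convex on the whole axis, and Eq.~(\ref{eq:thick}) follows.

At fixed density, the thick-slab threshold thus falls monotonically toward the BEC side, which is the trend computed in Ref.~\cite{Pan}. The compressibility in Eq.~(\ref{eq:Nc}) is $m_Fk_F/\pi^2\hbar^2$ in the BCS limit, $1/0.59$ times that value at unitarity, and $m_F/\pi\hbar^2a_F$ in the BEC limit.

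\section{Summary and remarks}
\label{sec:summary}

We have proved that the BdG-GP vortex undergoes a core transition in the limit of weak Bose-Fermi repulsion, at the boson number (\ref{eq:Nc}). The curvature of $n(\mu)$ decides its order. Planar fermions have a linear equation of state, so localization and complete depletion occur in one jump. In three dimensions $n(\mu)$ is strictly convex across the whole crossover, and the two events separate. Since $\chi=n_0/m_Fc_s^2$, the predicted threshold can be tested using the sound speed $c_s$ of the Fermi superfluid.

The results concern axially symmetric ground states of the zero-temperature mean-field model, in the stated order of limits. They do not resolve the microscopic vortex dip or isolated bound levels. We expect the vortex to round the transition at finite $k_F\ell$, but have not bounded this correction. We also have no closed formula for the number at which a thick-slab core first empties. The unitary calculation of Ref.~\cite{Pan} belongs to neither geometry, because its gap is comparable to the subband spacing. Its critical ratio of about $1.2$ lies between our thick-slab value $0.7$ and thin-slab value $1.9$. Result 1 holds for every $L_z$, and at weak repulsion it reduces such intermediate cases to a single radial equation.

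\end{document}
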